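# Number of Clusters and Spatial Chaos in Pendula Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many clusters with separated velocities can coexist in a network of identical pendula with global phase-lagged coupling and damping $\varepsilon$. No solution, at any network size, has more than $C(\varepsilon^{-1}\ln\varepsilon^{-1})^{2/3}$ such clusters. The exponent $2/3$ is exact: for almost all phase lags and weak dampings, it is attained by periodic solutions of every large network. We also prove that mixed-mode chimeras, in which a quiescent group coexists with rotating ones, are asymptotically stable under an inequality on the cluster sizes that allows $\varepsilon^{-2/5+o(1)}$ rotating clusters. Their spatial entropy is of order $\ln(1/\varepsilon)$. This proves, at weak damping, the spatial chaos conjectured by Ebrahimzadeh, Schiek and Maistrenko.

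> Identical coupled pendula can split into groups, one almost at rest and the others spinning at different speeds. Simulations show only a few groups, and one may ask whether a larger network could hold arbitrarily many. We show that it cannot, as long as the groups are told apart by their instantaneous velocities. Fast groups need a share of the whole network to overcome friction, while slow groups need room in velocity to avoid each other's resonances. Together these constraints give a power law in the damping.

## I. Introduction. Counting the Clusters

Chimera states [1], and their finite-size form, weak chimeras [2], are patterns in which identical oscillators fail to share one frequency. In the Kuramoto model with inertia they appear as solitary states and frequency clusters. Their existence and stability have been analyzed for two and three groups [3–5], and recently by numerical continuation, which revealed triplet locking of three clusters [6]. For a fixed number of clusters, Berner, Yanchuk and Schöll obtained weak-damping expansions in which the frequency of a cluster is proportional to its size [7].

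Ebrahimzadeh, Schiek and Maistrenko [8] studied the pendula network

$$\ddot\phi_i+\varepsilon\dot\phi_i+\sin\phi_i=\frac{\mu}{N}\sum_{j=1}^N\sin(\phi_j-\phi_i-\alpha),\qquad i=1,\dots,N, \tag{1}$$

where $\mu>0$ is the coupling strength and $\alpha$ the phase lag. As in their simulations, mass and gravity equal one and there is no external torque. For $N=100$ and $N=3$ they found *mixed-mode chimeras*, consisting of a quiescent cluster and a few rotating ones. They derived the size–frequency law formally and conjectured spatial chaos, that is, exponentially many stable states as $N\to\infty$. Their later work [9] treats $N=3$ with repulsive coupling. Exponential multistability is classical for weakly coupled bistable units [10], but an uncoupled pendulum in (1) cannot sustain rotation. To our knowledge, neither the conjecture nor an $N$-independent bound on the number of clusters has been proved.

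For a solution of (1), define the *band* of pendulum $i$ as the interval $[\liminf_{t\to\infty}\dot\phi_i,\ \limsup_{t\to\infty}\dot\phi_i]$. The connected components of the union of the bands divide the pendula into *velocity clusters*. The *pattern* of the solution records, for each $i$, the rank of its component on the velocity axis. These notions apply to every solution, including chaotic ones.

If the pendula form phase clusters containing fractions $n_k$ of the network, then (1) reduces to

$$\ddot\Phi_k+\varepsilon\dot\Phi_k=f_k:=\sum_j a_j\sin(\Phi_j-\Phi_k-\alpha),\qquad a_j=\mu n_j. \tag{2}$$

Gravity is included in the sum as an immobile cluster $j=*$, with $a_*=1$, $\Phi_*\equiv\alpha$ and $f_*=0$. Model (1) itself is the case $n_j=1/N$. Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on $\varepsilon$, $N$ or the number of clusters.

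## II. Stable Chimeras for Arbitrary $N$

Let $0<\alpha<\pi/2$. Divide the pendula into a group with fraction $n_0$ and $M\ge1$ groups with pairwise distinct fractions $n_1,\dots,n_M$. Call $n_0\in(0,1)$ *admissible* if

$$\mu n_0\sin\alpha<1,\qquad 2\sqrt{1+\frac{\mu n_0\cos\alpha}{\cos\phi^*}}\notin\mathbb Z,\qquad\text{where }\phi^*=-\arcsin(\mu n_0\sin\alpha).$$

The first condition lets gravity hold the quiescent group. The second excludes a discrete set of parametric resonances. All small $n_0$ are admissible. The rotating groups enter through one number,

$$L=\max_{1\le k\le M}\Big(\frac1{n_k}+\sum_{1\le j\le M,\ j\ne k}\frac{n_j}{|n_j-n_k|}\Big).$$

**Theorem 1.** *Fix $\mu$, $\alpha$ and a compact set of admissible values of $n_0$. There are $c,C$ such that, for any $N$ and any such division with $\varepsilon L^{5/2}\le c$, model (1) has a compact invariant set that is asymptotically stable in the full phase space. On this set each group is a phase cluster, and*

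$$|\Phi_0-\phi^*|+|\dot\Phi_0|\le C\varepsilon L^2,\qquad \Big|\dot\Phi_k+\frac{\mu n_k\sin\alpha}{\varepsilon}\Big|\le C\varepsilon L^2\quad(1\le k\le M).$$

*The $M+1$ groups are the velocity clusters of every solution in its basin.*

The proof is in Appendix B. For fixed sizes, the theorem gives the frequency law of [7, 8] with error $O(\varepsilon)$ at every instant. For $N=3$ and weak damping, it gives the states $(0:1:1)$ and $(0:0:1)$ of [8] when $\mu\sin\alpha<3$ and $\mu\sin\alpha<3/2$, respectively, away from the resonances.

To obtain many clusters, take $n_k$ proportional to $M+k$. Then $c/M\le n_k\le2/M$ and $L\le CM\ln M$ for $M\ge2$. The same bounds hold for nearby fractions with denominator $N$, once $N$ is large. Hence every large network has stable mixed-mode chimeras with

$$M\ge c\,\varepsilon^{-2/5}/\ln(1/\varepsilon)$$

rotating clusters.

Permuting the pendula gives $N!/\prod_k(Nn_k)!$ attractors with different patterns. By Stirling's formula, this number is at least $\exp[N(1-n_0)\ln(M/2)-o(N)]$. Let $P_N^{s}$ be the number of patterns of stable mixed-mode chimeras, and let $h_s=\liminf_N N^{-1}\ln P^s_N$ be their spatial entropy. Since $n_0$ can be arbitrarily small,

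$$h_s\ge\big(\tfrac25-o(1)\big)\ln(1/\varepsilon)\qquad(\varepsilon\to0). \tag{3}$$

In particular, spatial chaos occurs at every sufficiently small fixed damping.

## III. Maximal Number of Clusters

Chirikov's overlap criterion [11] suggests a limit on $M$. Clusters with fractions near $1/M$ have frequency spacing about $1/(\varepsilon M^2)$, and each creates a resonance of width about $M^{-1/2}$. Avoiding overlap requires $M\lesssim\varepsilon^{-2/3}$. This argument is only heuristic and presupposes phase clusters. The next theorem assumes nothing about the solution.

**Theorem 2.** *For every $\mu>0$ there is $C$ such that, for all $N$, all $\alpha$ and all $0<\varepsilon\le1/2$, no solution of (1) has more than*

$$C\big(\varepsilon^{-1}\ln\varepsilon^{-1}\big)^{2/3}$$

*pendula with pairwise disjoint bands. In particular, this bounds the number of velocity clusters.*

The proof is in Appendix C. Setting $a_*=0$ there gives the same bound for identical Kuramoto oscillators with inertia. The bound is optimal up to logarithms.

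**Theorem 3.** *Fix $\mu>0$. For all but countably many $\alpha\in(0,\pi/2)$ there is $c>0$ with the following property. For all but countably many $\varepsilon\in(0,c)$, every sufficiently large network (1) has a periodic solution with at least*

$$c\big(\varepsilon\ln\varepsilon^{-1}\big)^{-2/3}$$

*velocity clusters. For the cluster equations (2) with real fractions $n_k$, no values of $\alpha\in(0,\pi/2)$ or of small $\varepsilon$ need be excluded.*

These solutions, constructed in Appendix D, are frequency combs: all clusters rotate at multiples of one basic frequency. They extend the triplet locking of [6] to a long chain of triplets. We make no claim about their stability.

Let $P_N$ count the patterns of all solutions, and put $h=\limsup_N N^{-1}\ln P_N$. With at most $M$ clusters there are at most $M^N$ patterns. So (3) and Theorem 2 give

$$\big(\tfrac25-o(1)\big)\ln\frac1\varepsilon\ \le\ h_s\ \le\ h\ \le\ \big(\tfrac23+o(1)\big)\ln\frac1\varepsilon .$$

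The clusters in Theorem 3 have fractions of order $1/M$. Permuting the pendula therefore shows that $h=(\tfrac23+o(1))\ln(1/\varepsilon)$ outside the exceptional parameter values.

## IV. Conclusions

The maximal number of velocity clusters in (1) is $\varepsilon^{-2/3+o(1)}$ for almost all phase lags and weak dampings. Stable mixed-mode chimeras reach at least $\varepsilon^{-2/5+o(1)}$ clusters, and their spatial entropy is of order $\ln(1/\varepsilon)$.

The exact exponent for stable states, between $2/5$ and $2/3$, remains open. Theorem 2 does not limit the number of distinct average frequencies among pendula whose bands overlap. Finally, we have not evaluated the constants, so Theorem 1 is not claimed at the particular value $\varepsilon=0.1$ simulated in [8].

## Appendix A: A Rapidly Rotating Term

The following is integration by parts, as in classical averaging [12], with a moving average of the frequency in the denominator.

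**Lemma 1.** *Let $\theta$ be $C^1$ on a closed interval, with $|\dot\theta|\ge d/2>0$ and $|\dot\theta(t)-\dot\theta(s)|\le V$ whenever $|t-s|\le1/d$. Then there are $C^1$ functions $G,K$ with*

$$|G|\le\frac2d,\qquad |K|\le\frac4{d^2},\qquad |e^{i\theta}-\dot G|\le\frac{6V}d,\qquad |G-\dot K|\le\frac{20V}{d^2}.$$

*In particular, $\big|\int_s^te^{i\theta}\big|\le(4+6V(t-s))/d$ for $s\le t$.*

*Proof.* Extend $\dot\theta$ by a constant to the right of the interval and put $p(t)=d\int_t^{t+1/d}\dot\theta$. Then $|p|\ge d/2$, $|p-\dot\theta|\le V$ and $|\dot p|\le dV$. Take $G=e^{i\theta}/(ip)$ and $K=-e^{i\theta}/p^2$, and differentiate. ∎

## Appendix B: Proof of Theorem 1

Put $\sigma=\varepsilon L$ and $\delta=\varepsilon L^2$. Since $L\ge1$, both are small. Set $\omega_0=\omega_*=0$, $\omega_k=-a_k\sin\alpha/\varepsilon$ for $k\ge1$, and $d_{kj}=|\omega_j-\omega_k|$. Define

$$h_k=\sum_{j:\,d_{kj}>0}a_je^{i(\Phi_j-\Phi_k-\alpha)}.$$

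Equations (2) become

$$\ddot\Phi_k+\varepsilon(\dot\Phi_k-\omega_k)=\operatorname{Im}h_k\quad(k\ge1),\qquad \ddot\Phi_0+\varepsilon\dot\Phi_0+\sin\Phi_0-\sin\phi^*=\operatorname{Im}h_0. \tag{B1}$$

The definition of $L$ gives $1/n_k\le L$, $M\le L$ and $|n_j-n_k|\ge n_k/L$ for distinct rotating groups. Also, $n_0$ is bounded below. Hence, for all $k\ge0$ and all pairs with $d_{kj}>0$,

$$\sum_j\frac{a_j}{d_{kj}}\le C\sigma,\qquad \frac1{d_{kj}}\le\frac{C\sigma}{n_k}\le C\delta. \tag{B2}$$

**Step 1: the fast terms.** Suppose that $|\dot\Phi_k-\omega_k|\le1$ for all $k$ on a time interval. Apply Lemma 1 to each term of $h_k$, with $d=d_{kj}$ and $V=4$. This gives $|\int_s^th_k|\le C\sigma$ for $|t-s|\le1$.

By (B1), each $\dot\Phi_k$ with $k\ge1$ then varies by at most $C\sigma$ in unit time. Since $|\ddot\Phi_0|\le C$, the velocity $\dot\Phi_0$ varies by at most $C\sigma$ in time $1/d_{0j}\le C\sigma$. Thus Lemma 1 applies again, now with $V=C\sigma$. Summing with (B2), we obtain $G_k,K_k$ with

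$$h_k=\dot G_k+O(\sigma^2),\quad G_k=\dot K_k+O(\sigma^3/n_k),\quad G_k=O(\sigma),\quad K_k=O(\sigma^2/n_k). \tag{B3}$$

**Step 2: trapping in the cluster manifold.** For $k\ge1$, the variable $u=\dot\Phi_k-\omega_k-\operatorname{Im}G_k$ satisfies $\dot u=-\varepsilon u+O(\sigma^2)$. As $\sigma^2/\varepsilon=\delta$,

$$|\dot\Phi_k(t)-\omega_k|\le e^{-\varepsilon t}|\dot\Phi_k(0)-\omega_k|+C\delta. \tag{B4}$$

For the quiescent group put $x=\Phi_0-\phi^*-\operatorname{Im}K_0$, $y=\dot\Phi_0-\operatorname{Im}G_0$ and $F(x)=\sin(\phi^*+x)-\sin\phi^*$. Then

$$\dot x=y+O(\sigma^2),\qquad \dot y=-\varepsilon y-F(x)+O(\sigma^2). \tag{B5}$$

Since $F'(0)>0$, the function $E=y^2/2+\int_0^xF+\varepsilon xy/2$ is comparable to $x^2+y^2$ in a fixed neighborhood of the origin. There,

$$\dot E=-\tfrac\varepsilon2\big(y^2+xF+\varepsilon xy\big)+O(\sigma^2\sqrt E)\le-c\varepsilon E+C\sigma^2\sqrt E .$$

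So, while it stays small, $\varrho=|\Phi_0-\phi^*|+|\dot\Phi_0|$ obeys

$$\varrho(t)\le Ce^{-c\varepsilon t}\varrho(0)+C\delta. \tag{B6}$$

Let $U$ be the compact subset of the cluster manifold given by $\varrho\le\eta$ and $|\dot\Phi_k-\omega_k|\le1/2$ for $k\ge1$. Here $\eta$ is a small constant, and $\delta$ is small compared with $\eta$. For an orbit starting in $U$, (B4) and (B6) strictly improve the assumptions used to derive them. They therefore hold for all $t\ge0$.

**Step 3: transverse contraction.** Along such an orbit, an infinitesimal phase difference $\xi$ inside group $k$ satisfies

$$\ddot\xi+\varepsilon\dot\xi+(b_k+\operatorname{Re}h_k)\xi=0,$$

where $b_k=a_k\cos\alpha$ for $k\ge1$ and $b_0=\cos\Phi_0+a_0\cos\alpha$. Write $g=\operatorname{Re}G_k$, $\kappa=\operatorname{Re}K_k$, $r=\operatorname{Re}h_k-\dot g$ and $r'=g-\dot\kappa$. The variables $X=e^\kappa\xi$ and $Y=e^{-\kappa}(\dot\xi+g\xi)$ satisfy exactly

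$$\dot X=e^{2\kappa}Y-r'X,\qquad \dot Y=-(\varepsilon-r')Y-e^{-2\kappa}(b_k+r+g^2-\varepsilon g)X. \tag{B7}$$

For $k\ge1$, let $\nu=\sqrt{b_k}$ and $z=(\nu X,Y)$. By (B3) and $\sigma\le\sqrt{n_k}$, we have $\dot z=(\nu z_2,\,-\nu z_1-\varepsilon z_2)$ up to an error

$$O(\sigma^2/\sqrt{n_k})\,|z|=O(\varepsilon^2L^{5/2})\,|z|.$$

The form $q=|z|^2+(\varepsilon/\nu)z_1z_2$ is comparable to $|z|^2$, and without the error $\dot q=-\varepsilon q$. Since $\varepsilon L^{5/2}$ is small, $\dot q\le-\varepsilon q/2$.

For $k=0$, let $b(x)=\cos(\phi^*+x)+a_0\cos\alpha$ and $z=e^{\varepsilon t/2}(X,\,Y+\varepsilon X/2)$. Then (B7) gives

$$\dot z=\big(z_2,\,-b(x)z_1\big)+O(\sigma^2)|z|. \tag{B8}$$

Consider (B5) and (B8) with the damping and the errors deleted. The orbit through a small $p=(x,y)$ is periodic. Its period is smooth in $p$ and equals $2\pi/\sqrt{\cos\phi^*}$ in the limit $p=0$. Let $\mathcal M(p)$ be the monodromy matrix of the $z$-equation over one period, starting at $p$.

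The fundamental matrix of that equation has determinant one and conjugates the matrices $\mathcal M$ along the orbit. Hence $q(p,z)=\det(z,\mathcal M(p)z)$ is conserved. At $p=0$,

$$q=-\sin\vartheta\,\big(\nu z_1^2+z_2^2/\nu\big),\qquad \nu=\sqrt{b(0)},\quad \vartheta=2\pi\nu/\sqrt{\cos\phi^*}.$$

Admissibility gives $\sin\vartheta\ne0$, so $q$ is uniformly definite for small $p$. Restoring the deleted terms, we get

$$|\dot q|\le C(\varepsilon|p|+\sigma^2)|z|^2\le C\varepsilon(\eta+\delta)|q|\le\tfrac\varepsilon2|q|.$$

Thus $|z(t)|\le Ce^{\varepsilon t/4}|z(0)|$, and $(X,Y)$ decays at rate $\varepsilon/4$.

**Step 4: the attractor.** By Steps 2 and 3, for large $T$ the time-$T$ map sends $U$ into its relative interior and has transverse derivative of norm at most $1/4$ on $U$. Let $U_\zeta$ consist of the states with group means in $U$ and deviations from the means at most $\zeta$. By compactness and invariance of the cluster manifold, for small $\zeta$ the map sends $U_\zeta$ into its interior and at least halves the deviations.

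The $\omega$-limit set of $U_\zeta$ is therefore compact, invariant, asymptotically stable and contained in the cluster manifold. On it, (B4) and (B6) give the stated bounds. By (B2), the gaps $d_{kj}\ge c/\delta$ exceed the band widths, so the groups are the velocity clusters. ∎

## Appendix C: Proof of Theorem 2

Put $A=1+\mu$ and $\Lambda=\ln(1/\varepsilon)$. Since $|f_k|\le A$, all bands lie in $[-A/\varepsilon,A/\varepsilon]$. Take a family of disjoint bands, enlarge them slightly and shift time. We obtain disjoint closed intervals in $[-2A/\varepsilon,2A/\varepsilon]$, each containing the velocity of one pendulum for all $t\ge0$.

At most $C\Lambda$ of the intervals contain one of the points $0$ or $\pm2^p\varepsilon$, $p\ge0$. By the symmetry $(\phi,\alpha)\to(-\phi,-\alpha)$, it remains to count those in $(0,\varepsilon]$ and in the *shells* $[\omega,2\omega]$, $\omega=2^p\varepsilon$.

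### 1. Resonance overlap

All pendula feel one field: $f_k=\operatorname{Im}(He^{-i\phi_k})$, with $H=\sum_ja_je^{i(\Phi_j-\alpha)}$. For any three of them, $\sum_{\rm cyc}e^{-i\phi_1}\sin(\phi_2-\phi_3)=0$, so the field can be eliminated. For a constant $\omega$, put $u_k=\dot\phi_k-\omega$ and $Q=\sum_{\rm cyc}u_1\sin(\phi_2-\phi_3)$. Then

$$\dot Q+\varepsilon Q=4\varepsilon\omega\prod_{\rm cyc}\sin\frac{\phi_2-\phi_3}2+\sum_{\rm cyc}u_1(u_2-u_3)\cos(\phi_2-\phi_3). \tag{C1}$$

**Lemma 2.** *If six of the intervals lie in $[\omega,\omega+W]$ with $\omega>0$, then $W\ge c\min(\omega,\sqrt{\varepsilon\omega})$.*

*Proof.* Order them as $B_1<\dots<B_6$. Of the pairs $(B_2,B_3)$ and $(B_4,B_5)$, take the one with the shorter convex hull, and let $s$ be that length. Take $B_6$ as a third interval in the first case and $B_1$ in the second. Its distance from the pair is at least $s$. Call the pendula of the pair $\phi_1,\phi_2$ and the third one $\phi_3$.

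The difference $\phi_2-\phi_1$ is monotone and unbounded, with speed at most $s$. It therefore crosses $[\pi/2,3\pi/2]$ modulo $2\pi$, and the crossing lasts at least $\pi/s$. Meanwhile, both $\phi_3-\phi_1$ and $\phi_3-\phi_2$ change by at least $\pi$.

During the crossing, either $\phi_3$ stays farther than $\pi/4$ from both others on the circle, or at some moment it is exactly $\pi/4$ from one of them. In both cases there is a moment when all three mutual distances are at least $\pi/4$. They remain at least $\pi/8$ for a further time $\pi/(8W)$.

On this time interval, the product in (C1) has constant sign and modulus at least $c$, while $|u_k|\le W$. Integrating (C1) gives $c\,\varepsilon\omega/W\le C(W+\varepsilon)$, which implies the claim. ∎

Consequently,

$$\text{a shell }[\omega,2\omega]\text{ contains at most }C\sqrt{\omega/\varepsilon}\text{ intervals.} \tag{C2}$$

Next consider the intervals in $(0,\varepsilon]$. Let $\phi_1,\phi_2$ belong to the lowest two, and let $\omega'$ be the upper end of the second. Let $\phi_3$ belong to any other one. With $\omega=0$, the right side of (C1) has modulus at most $6\varepsilon\omega'$, so $\limsup|Q|\le6\omega'$.

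At arbitrarily late times $\sin(\phi_1-\phi_2)=1$, and then $\dot\phi_3\le|Q|+2\omega'$. Hence every such interval starts at or below $8\omega'$, and all but three lie in $[\omega',8\omega']$. By Lemma 2, $(0,\varepsilon]$ contains at most $C$ intervals.

### 2. Fast rotation needs nearby pendula

**Lemma 3.** *Let $c_0=1/700$ and $\sqrt{\varepsilon\omega}\le\Delta\le c_0\omega$. Suppose that $\dot\Phi_k$ stays, for $t\ge0$, in a subinterval of $[\omega,2\omega]$ of length at most $\Delta$. Put $v_j=\dot\Phi_j(0)$ and $D_j=|v_j-v_k|+\Delta$, for all $j$ including $*$. Then*

$$\lambda:=\sum_j\frac{a_j}{D_j}\ \ge\ c_0\frac{\varepsilon\omega}\Delta .$$

*Proof.* Assume the contrary and let $T=4\Delta/(\varepsilon\omega)$. Then $\lambda,\varepsilon\le c_0\Delta$ and $\lambda T,\varepsilon T\le4c_0$. We claim that

$$\Big|\int_s^tf_j\Big|\le7\lambda\big(1+D_j(t-s)\big)\qquad\text{for all }j\text{ and }0\le s\le t\le T. \tag{C3}$$

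By continuity, it suffices to show that if (C3) holds on $[0,\tau]$ with $\tau\le T$, then it holds there with $6$ in place of $7$.

Variation of constants and the second mean value theorem give, on $[0,\tau]$,

$$|\dot\Phi_j(t)-e^{-\varepsilon t}v_j|\le7\lambda(1+D_jT)\le D_j/20. \tag{C4}$$

Consider the term $l$ of $f_j$, with phase $\theta=\Phi_l-\Phi_j-\alpha$. If $D_l\le4D_j$, then trivially $|\int_s^te^{i\theta}|\le4D_j(t-s)/D_l$.

If $D_l>4D_j$, then $\frac34D_l\le|v_l-v_j|\le\frac54D_l$, and (C4) gives $D_l/2\le|\dot\theta|\le2D_l$. Since $\ddot\theta=-\varepsilon\dot\theta+f_l-f_j$, (C3) shows that $\dot\theta$ varies by at most $2\varepsilon+28\lambda\le\Delta$ in time $1/D_l$. So Lemma 1 applies with $d=D_l$ and $V=\Delta\le D_j$.

In both cases,

$$\Big|\int_s^te^{i\theta}\Big|\le\frac{6\big(1+D_j(t-s)\big)}{D_l}.$$

Multiplying by $a_l$ and summing gives (C3) with the constant $6$, as required.

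Now (C4) for $j=k$ gives $\dot\Phi_k(T)\le v_k-\omega\varepsilon T/2+\Delta/20<v_k-\Delta$. This contradicts the hypothesis. ∎

### 3. Counting

Fix a shell and put $\Delta_0=\sqrt{\varepsilon\omega}$. Sort its intervals into at most $C\Lambda$ classes labeled by $\Delta=2^p\Delta_0$. Class $p=0$ has lengths at most $\Delta_0$, and class $p\ge1$ has lengths in $(\Delta/2,\Delta]$.

A segment of length $\Delta$ meets at most $C$ intervals of the class. This follows from disjointness for $p\ge1$ and from Lemma 2 for $p=0$. The shell is covered by at most $C/\varepsilon$ such segments. Hence, for every real $v$,

$$\sum_{k\in\text{class}}\frac1{|v-v_k|+\Delta}\le\frac{C\Lambda}\Delta .$$

If $\Delta\le c_0\omega$, we sum Lemma 3 over the class and use $\sum_ja_j=A$. This shows that the class has at most $C\Lambda/(\varepsilon\omega)$ members. If $\Delta>c_0\omega$, it has at most $C$ members, and the same bound holds because $\varepsilon\omega\le2A$.

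Together with (C2), the number of intervals in the shell is at most

$$C\min\Big(\sqrt{\frac\omega\varepsilon},\ \frac{\Lambda^2}{\varepsilon\omega}\Big).$$

The two bounds cross at $\omega=\Lambda^{4/3}\varepsilon^{-1/3}$. Summing the two geometric series over the shells gives $C(\Lambda/\varepsilon)^{2/3}$. ∎

## Appendix D: Proof of Theorem 3

**Step 1: combs with real fractions.** Let $M\ge2$ and label the clusters by $k\in I=\{M,\dots,2M\}$. In this appendix, index $0$ denotes gravity, with $a_0=1$ and $\gamma_0=u_0=0$. Given phases $\gamma_k$, we seek

$$\Phi_k=\alpha+\gamma_k-k\tau+u_k(\tau),\qquad \tau=\beta t/\varepsilon,$$

where $u_k$ is real and $2\pi$-periodic with mean zero. The unknowns are $u_k$, $a_k$ and $\beta$. Put

$$\theta_{jk}=(k-j)\tau+\gamma_j-\gamma_k,\qquad R_k=\sum_{j\ne k}a_j\sin(\theta_{jk}+u_j-u_k-\alpha).$$

In Fourier coefficients, equations (2) together with $\sum_Ia_k=\mu$ read

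$$\hat u_k(p)=\frac{\varepsilon^2\hat R_k(p)}{i\varepsilon^2\beta p-\beta^2p^2}\ \ (p\ne0),\qquad a_k=\frac{\beta k+\hat R_k(0)}{\sin\alpha},\qquad \beta=\frac{\mu\sin\alpha-\sum_I\hat R_k(0)}{\sum_Ik}. \tag{D1}$$

Eliminating $\beta$ gives a fixed point problem for $(u,a)$. We use the Banach algebra norm $\|g\|=\sum_p(1+|p|)|\hat g(p)|$ on the domain

$$\|u_k\|\le\eta:=c_1/\ln M,\qquad |a_k|\le2\mu/M,$$

where $c_1$ is small. For an integer $d\ne0$, the inequality $1+|d|\le(1+|p|)(1+|p-d|)$ gives

$$\sum_{p\ne0}\frac{1+|p|}{p^2}\,|\hat g(p-d)|\le\frac{4\|g\|}{|d|}.$$

We also have $|\hat g(-d)|\le\|g-1\|/|d|$. Apply these two bounds to $g=e^{\pm i(u_j-u_k)}$, and use $\sum_{j\ne k}|a_j|/|j-k|\le C\ln M/M$. They give $M|\hat R_k(0)|\le Cc_1$. Hence $\beta$ is comparable to $M^{-2}$, and the new values satisfy

$$\frac{\mu}{4M}\le a_k\le\frac{3\mu}{2M},\qquad \frac{\|u_k\|}\eta\le\frac C{c_1}\,\varepsilon^2M^3\ln^2M .$$

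The same bounds, applied to differences, show that in the scaled variables $(u/\eta,\,Ma)$ with the maximum norm the map has Lipschitz constant at most

$$Cc_1+Cc_1^{-1}\varepsilon^2M^3\ln^2M.$$

So, for $|\varepsilon|<\varepsilon_M:=c\,M^{-3/2}/\ln M$, it is a contraction into the interior of the domain. By the implicit function theorem, its fixed point is analytic in $\varepsilon^2$ and $\gamma$.

For $\varepsilon>0$, (D1) makes $u_k$ twice continuously differentiable, so we obtain a periodic solution of (2). Since $|u_k'|\le\eta<1/2$, its $M+1$ bands are disjoint. Taking $M=\lfloor c(\varepsilon\ln\varepsilon^{-1})^{-2/3}\rfloor$ proves the claim for real fractions.

**Step 2: finite networks.** Fix $\gamma_M=0$. We show that the other $M$ phases move $(a_k)$ over an open subset of the $M$-dimensional simplex $\sum_Ia_k=\mu$.

At $\varepsilon=0$ we have $a_k=\mu k/\sum_Ij$ and $\beta=\beta_0>0$. With these values, (D1) gives

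$$u_k=-\frac{\varepsilon^2}{\beta_0^2}\sum_{l\ne k}\frac{a_l\sin(\theta_{lk}-\alpha)}{(k-l)^2}+O(\varepsilon^4).$$

Insert this into $R_k$ and average over $\tau$. The result is $\hat R_k(0)=(\varepsilon/\beta_0)^2\rho_k(\gamma)+O(\varepsilon^4)$, where

$$a_k\rho_k=\text{const}+\sum_{S:\ k\text{ in the middle}}w_S\sin(\chi_S-2\alpha)-\frac12\sum_{S:\ k\text{ at an end}}w_S\sin\chi_S .$$

Here the constant does not depend on $\gamma$. The sums run over the progressions $S=(j-d,j,j+d)$, $d\ge1$, in $\{0\}\cup I$, with

$$\chi_S(\gamma)=\gamma_{j-d}-2\gamma_j+\gamma_{j+d},\qquad w_S=a_{j-d}\,a_j\,a_{j+d}/d^2>0.$$

Let $\Pi$ be the projection onto the zero-sum vectors along the vector $(k)_{k\in I}$. By (D1), $a\sin\alpha$ equals a constant plus $\Pi\hat R(0)$. At $\gamma=0$, the Jacobian determinant of $\gamma\mapsto a$ is therefore a nonzero multiple of

$$\varepsilon^{2M}\big(J+O(\varepsilon^2)\big),\qquad J=\det\big(\Pi\,D\rho(0)\big).$$

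The factor $J$ is a polynomial in $\cos2\alpha$.

This polynomial does not vanish at the value $\cos2\alpha=1$. Indeed, a kernel vector $g$, with $g_0=g_M=0$, would satisfy for some $s$

$$-\frac12\sum_Sw_S\,\chi_S(g)\,\frac{\partial\chi_S}{\partial\gamma_k}=s\,k\,a_k\qquad(k\in I).$$

Multiply by $k$ and sum. Every $\chi_S$ vanishes on the vector $(k)$, so $s=0$. Multiplying instead by $g_k$ and summing gives $\sum_Sw_S\chi_S(g)^2=0$. The consecutive triples force $g$ to be affine on $I$, and the triple $(0,M,2M)$ gives $g_{2M}=2g_M=0$. Hence $g=0$.

Thus $J\ne0$ except for finitely many $\alpha\in(0,\pi/2)$. For the other $\alpha$, the Jacobian determinant is a nonzero analytic function of $\varepsilon\in(-\varepsilon_M,\varepsilon_M)$, so it has at most countably many zeros. We discard these exceptional values for all $M$.

For the remaining parameters, the fractions $a_k/\mu$ cover an open subset of the simplex. For every large $N$, this subset contains a point $(N_k/N)$ with positive integers $N_k$. The corresponding comb solves (1). ∎
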